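\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\ov}{\overline{v}}
\newcommand{\uv}{\underline{v}}

\title{\Large\bf A short proof of the Hamilton-Jacobi limit\\ for a cooperative non-local system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of L\'eculier and Roux describes the small mutation limit of two cooperative populations by a constrained Hamilton-Jacobi equation. We give a short, self-contained proof, which includes the case where one population does not mutate. It needs no gradient estimate, no estimate on the ratio of the densities and no BV bound on the total mass. Once the competition term is factored out, a two-sided comparison with the heat equation allows the use of semi-relaxed limits. The monotonicity and the convergence of the total mass are then deduced from the limit equation. We also clarify the regularity that the initial data must have.
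\end{abstract}

\noindent{\bf Key-words:} Selection-mutation models, Cooperative system, Hamilton-Jacobi equation, Semi-relaxed limits.

\noindent{\bf AMS Class. No:} 35B25, 35F21, 35K57, 49L25, 92D15.

\section{Introduction}

A population structured by a trait $x$, under selection and small mutations, is often described by the non-local equation
\[
\eps\partial_t n^\eps=\eps^2\Delta n^\eps+n^\eps R(x,N_\eps(t)),\qquad N_\eps(t)=\int n^\eps(x,t)\,dx .
\]
As $\eps\to0$, the density concentrates on the zeros of $u=\lim\eps\ln n^\eps$, and $u$ solves a Hamilton-Jacobi equation with the constraint $\max_x u=0$. This point of view goes back to \cite{DJMP}. It was made rigorous in \cite{PB,BMP}, where compactness comes from Bernstein estimates on $\eps\ln n^\eps$ and from a BV bound on $N_\eps$.

L\'eculier and Roux \cite{LR} carried this programme over to a system of two populations, which models healthy cells and cells that have adapted to DNA damage. Our purpose is to prove their convergence theorem without these estimates.

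\subsection{The two-population model}

The densities $\bn^\eps=(n_1^\eps,n_2^\eps)^T$ depend on a trait $x\in\R_+=[0,+\infty[$ and solve, for $0<\eps\le1$,
\begin{equation}\label{eq:n}
\left\{
\begin{aligned}
&\eps\partial_t\bn^\eps-\eps^2\bD\,\partial_{xx}\bn^\eps=\big(\bA(x)-N_\eps(t)\big)\bn^\eps\qquad\text{for }x>0,\ t>0,\\
&d_i\,\partial_xn_i^\eps(0,t)=0,\qquad n_i^\eps(x,0)=n_{i,0}^\eps(x),\\
&N_\eps(t)=\int_0^{+\infty}(n_1^\eps+n_2^\eps)(x,t)\,dx,
\end{aligned}\right.
\end{equation}
where
\[
\bD=\begin{pmatrix}d_1&0\\0&d_2\end{pmatrix},\qquad
\bA(x)=\begin{pmatrix}r_1(x)&\delta_1(x)\\ \delta_2(x)&r_2(x)\end{pmatrix}.
\]
We assume that, for some positive constants $c_N,C_N,a,b,C_0$,
\begin{gather}
d_1,d_2\ge0\quad\text{and}\quad d_1+d_2>0,\tag{H1}\label{H1}\\
r_i\ge0\ \text{ and }\ \delta_i>0\ \text{ are Lipschitz functions},\tag{H2}\label{H2}\\
c_N\le r_1+\delta_2\le C_N\quad\text{and}\quad c_N\le r_2+\delta_1\le C_N,\tag{H3}\label{H3}
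\end{gather}
and that each $n_{i,0}^\eps$ is locally Lipschitz, with
\begin{equation}\tag{H4}\label{H4}
e^{-(ax^2+C_0)/\eps}\le n_{i,0}^\eps(x)\le e^{(C_0-bx)/\eps},\qquad c_N\le N_\eps(0)\le C_N .
\end{equation}
These conditions follow from those of \cite{LR}. The $W^{2,\infty}$ bounds and the exponential lower bound on $\delta_i$ required there will not be used. Our last hypothesis is that
\begin{equation}\tag{H5}\label{H5}
\text{the functions }u_{i,0}^\eps=\eps\ln n_{i,0}^\eps\text{ are locally equicontinuous.}
\end{equation}

In \cite{LR}, a uniform Lipschitz condition is printed for $n_{i,0}^\eps$. It has to be read as a condition on $u_{i,0}^\eps$, and it then implies \eqref{H5}. This reading agrees with the Hopf-Cole system of \cite{LR}, whose initial data do not depend on $\eps$. With the literal reading the theorem is false (Appendix \ref{app:B}). When $d_1d_2>0$, we shall nevertheless prove everything that concerns positive times without \eqref{H5}.

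\begin{proposition}\label{prop:ex}
Under \eqref{H1}--\eqref{H4}, system \eqref{eq:n} has a unique solution in $C(\R_+;L^1)$. It is positive, it is classical for $t>0$, and $c_N\le N_\eps\le C_N$.
\end{proposition}

If $d_i=0$, no $x$-derivative of $n_i^\eps$ is claimed or used. The proof is given in Appendix \ref{app:A}.

\subsection{The main result}

Set $u_i^\eps=\eps\ln n_i^\eps$. Let $H(x,p)$ be the largest eigenvalue of $p^2\bD+\bA(x)$, that is,
\[
H(x,p)=\frac{(d_1+d_2)p^2+r_1+r_2+\sqrt{[(d_1-d_2)p^2+r_1-r_2]^2+4\delta_1\delta_2}}{2},
\]
and let $\lambda(x)=H(x,0)$. The Hamiltonian $\mathcal H_D(p,N)$ of \cite{LR} is $H(x,p)-N$. The following statement is \cite[Theorem 1.2]{LR}, with the extraction made in its proof written out and with two complements.

\begin{theorem}\label{thm:main}
Assume \eqref{H1}--\eqref{H5}. Every sequence $\eps\to0$ has a subsequence along which the following holds.
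\begin{enumerate}
\item There is a non-decreasing function $N$, with $c_N\le N\le C_N$, such that $N_\eps(t)\to N(t)$ at every continuity point $t>0$ of $N$. In particular, $N_\eps\to N$ in $L^q_{\rm loc}(\R_+)$ for all $q<\infty$.
\item Both $u_1^\eps$ and $u_2^\eps$ converge locally uniformly on $\R_+\times\,]0,+\infty[$ to a function $u\in C(\R_+\times\R_+)$, which is a viscosity solution of
\begin{equation}\label{eq:HJ}
\left\{
\begin{aligned}
&\partial_tu=H(x,\partial_xu)-N(t)&&\text{for }x>0,\ t>0,\\
&-\partial_xu(0,t)=0,\qquad \max_{x\in\R_+}u(x,t)=0&&\text{for }t>0,\\
&u(x,0)=\lim_{\eps\to0}u_i^\eps(x,\eps)&&\text{for }x\ge0,\ i=1,2.
\end{aligned}\right.
\end{equation}
\item Each $n_i^\eps$ converges in the sense of measures to some $n_i(dx,t)\,dt$, and
\[
\operatorname{supp}n_i(\cdot,t)\subset\{u(\cdot,t)=0\}\qquad\text{for a.e. }t.
\]
For every $t>0$, all the limit points of $n_i^\eps(\cdot,t)$ satisfy the same inclusion.
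\end{enumerate}
If $\max(u_{1,0}^\eps,u_{2,0}^\eps)$ converges, its limit is $u(\cdot,0)$, and points 1 and 2 need no extraction. If $d_1d_2>0$, points 1--3 hold without \eqref{H5}, except for the continuity at $t=0$ and the initial condition.
\end{theorem}

Since $N$ may jump, subsolutions are tested with $N(t^-)$ and supersolutions with $N(t^+)$, as in \cite{Ishii}. We also prove that $u+\int_0^tN$ solves $\partial_tv=H(x,\partial_xv)$, which is the formulation used in \cite{BMP}. The boundary condition has its usual viscosity meaning. Extraction cannot be avoided in general, because the hypotheses allow the data to alternate between two different families.

\subsection{Outline of the paper}

Section \ref{sec:2} presents the method and states an intermediate theorem on a linear system. That theorem is proved in Section \ref{sec:3}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:4}. Section \ref{sec:5} comments on the scope of the argument.

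\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $i\in\{1,2\}$ and $j=3-i$. The populations are numbered so that $d_1\le d_2$; hence $d_2>0$.
\item The coefficients, data and solutions are extended to $x\in\R$ as even functions, and $\Omega=\R\times\,]0,+\infty[$.
\item $B=2C_N$, so that every entry $A_{kl}$ of $\bA$ lies in $[0,B/2]$. The constants $c,C>0$ do not depend on $\eps$.
\end{itemize}

\section{The Hamilton-Jacobi approach}\label{sec:2}

\subsection{The approach}

The proof in \cite{LR} builds barriers, estimates $n_1^\eps/n_2^\eps$, runs a Bernstein argument, sharpens the ratio estimate, imports time regularity from \cite{BMP}, and finally derives a BV bound on $N_\eps$. Its authors explain why they do not follow Barles, Evans and Souganidis \cite{BES}, who treat local cooperative systems by semi-relaxed limits: without regularity, a bound on the mass does not show that the upper limit of $u_i^\eps$ is non-positive.

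This obstacle disappears if the constraint is postponed. The term $N_\eps$ enters both equations in the same way, so an integrating factor leaves a linear system, whose limit carries no constraint. The constraint is recovered at the end, from the formula $\int_0^tN=\max_xv(x,t)$. The integrating factor and this formula appear in the works of Nordmann, Perthame and Taing \cite{NPT} and of Nordmann and Perthame \cite{NP} on age-structured populations, where they give the weak convergence of the total mass. Lemma \ref{lem:visc} below is the perturbed test function argument of \cite{BES,Evans}.

We add two ingredients. The first is a comparison with the heat equation of the faster population. It shows that the semi-relaxed limits differ by at most $Bt$, which is all that the uniqueness argument needs. The second replaces the BV bound. The function $t\mapsto\max_xv(x,t)$ is convex because $H(x,\cdot)$ is minimal at $0$, and $N_\eps$ converges to its derivative because it is asymptotically logistic on the time scale $\eps$. This last step uses the classical fact that a positive solution of a cooperative linear differential system, defined for all times, follows the principal eigenvector.

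\subsection{The linear system}

We set
\[
\Lambda_\eps(t)=\int_0^tN_\eps(s)\,ds,\qquad \bm^\eps=e^{\Lambda_\eps/\eps}\,\bn^\eps,\qquad v_i^\eps=\eps\ln m_i^\eps=u_i^\eps+\Lambda_\eps .
\]
Then
\begin{equation}\label{eq:m}
\eps\partial_t\bm^\eps-\eps^2\bD\,\partial_{xx}\bm^\eps=\bA\bm^\eps\quad\text{in }\Omega,\qquad m_i^\eps(\cdot,0)=n_{i,0}^\eps .
\end{equation}
Let $G_\sigma=e^{\eps\sigma\partial_{xx}}$ be the convolution with $(4\pi\eps\sigma)^{-1/2}e^{-x^2/(4\eps\sigma)}$, with $G_0$ the identity. Iterating Duhamel's formula gives a series of non-negative terms,
\begin{equation}\label{eq:series}
m_i^\eps(\cdot,t)=\sum_{k\ge0}\ \sum_{\substack{i_0,\dots,i_k\\ i_k=i}}\frac1{\eps^k}\int\limits_{0<s_1<\dots<s_k<t}
G_{d_{i_k}(t-s_k)}A_{i_ki_{k-1}}\cdots G_{d_{i_1}(s_2-s_1)}A_{i_1i_0}G_{d_{i_0}s_1}n_{i_0,0}^\eps\,ds,
\end{equation}
in which the term $k=0$ is $G_{d_it}n_{i,0}^\eps$. The semi-relaxed limits are defined on $\Omega$ by
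\[
\ov(x,t)=\limsup_{\eps\to0,\ (y,s)\to(x,t)}\max_iv_i^\eps(y,s),\qquad
\uv(x,t)=\liminf_{\eps\to0,\ (y,s)\to(x,t)}\min_iv_i^\eps(y,s).
\]

\begin{theorem}\label{thm:lin}
Assume \eqref{H1}--\eqref{H4}, and either \eqref{H5} or $d_1>0$. Along a subsequence, the following holds.
\begin{enumerate}
\item \textup{\texttt{Bounds.}} We have $v_i^\eps\le C(1+t)-b|x|$, and there is $w\in C(\Omega)$ such that
\begin{equation}\label{eq:sandwich}
w\le\uv\le\ov\le w+Bt .
\end{equation}
Under \eqref{H5}, $w$ is continuous up to $t=0$, and $w(x,0)=\lim v_i^\eps(x,\eps)=\lim\max_lu_{l,0}^\eps(x)$.
\item \textup{\texttt{Convergence.}} Both $v_i^\eps$ converge locally uniformly in $\Omega$ to a viscosity solution $v$ of
\begin{equation}\label{eq:v}
\partial_tv=H(x,\partial_xv).
\end{equation}
\item \textup{\texttt{Convexity.}} The functions $\Lambda_\eps$ converge locally uniformly on $\R_+$ to a convex function $\Lambda$, and $\Lambda(t)=\max_xv(x,t)$ for $t>0$. If $\Lambda$ is differentiable at $t>0$, then $\lambda(x)=\Lambda'(t)$ at every maximum point $x$ of $v(\cdot,t)$.
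\end{enumerate}
\end{theorem}

The function $H(x,p)$ is also the largest eigenvalue of $p^2\bD+\bS(x)$, where $\bS$ is the symmetric matrix obtained from $\bA$ by replacing both $\delta_i$ with $\sqrt{\delta_1\delta_2}$. The Rayleigh quotient therefore gives
\begin{equation}\label{eq:H}
H(x,p)\ge\lambda(x),\qquad |H(x,p)-H(y,p)|\le\|\bS(x)-\bS(y)\| .
\end{equation}

We use Laplace's principle in the following form: if $\phi_\eps$ converges locally uniformly on $\R$ to a continuous $\phi$, and $\phi_\eps(z)\le C-c|z|$, then $\eps\ln\int e^{\phi_\eps/\eps}\to\max\phi$. From the theory of viscosity solutions \cite{Barles,CIL} we need only three elementary facts.
\begin{itemize}
\item Smooth test functions, $C^1$ test functions and one-sided first order expansions define the same solutions.
\item A strict local maximum of an upper semi-relaxed limit is approached, along a subsequence, by local maxima of the approximating functions. The same is true for minima and lower limits.
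\item If the two semi-relaxed limits agree, they are continuous and the convergence is locally uniform.
\end{itemize}

\section{The intermediate results}\label{sec:3}

\subsection{Bounds on $v_i^\eps$}

Let $f=n_{1,0}^\eps+n_{2,0}^\eps$, and let $h$ be one of $n_{1,0}^\eps$, $n_{2,0}^\eps$, $f$. By \eqref{H4}, Jensen's inequality and the identity $G_\sigma e^{\pm bx/\eps}=e^{(\pm bx+b^2\sigma)/\eps}$,
\begin{equation}\label{eq:heat}
-C(1+\sigma+x^2)\le\eps\ln G_\sigma h(x)\le C(1+\sigma)-b|x| .
\end{equation}
The form of the kernel also shows that
\begin{equation}\label{eq:mono}
\sigma\mapsto\sqrt\sigma\,G_\sigma h(x)\quad\text{is non-decreasing.}
\end{equation}

\begin{lemma}\label{lem:heat}
For every $T>0$ there is $c_T>0$ such that
\[
c_T\,G_{d_2(t-\eps/2)}f(x)\le m_i^\eps(x,t)\le e^{Bt/\eps}\sup_{d_1t\le\sigma\le d_2t}G_\sigma f(x).
\]
The lower bound holds for $|x|\le T$ and $\eps\le t\le T$. The upper bound holds everywhere.
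\end{lemma}

\begin{proof}
\textbf{The upper bound.} An integrand of order $k$ in \eqref{eq:series} is at most $(B/2)^kG_\sigma f$ for some $\sigma\in[d_1t,d_2t]$. There are $2^k$ choices of indices, and the simplex has volume $t^k/k!$. We sum over $k$.

\textbf{The lower bound.} For $l=1,2$, we keep only the term of \eqref{eq:series} whose indices are $l,2,i$, with repetitions deleted. We also require that the switch $l\to2$, if present, occurs before time $\eps/4$, and that the switch $2\to i$, if present, occurs after time $t-\eps/4$. With the factor $\eps^{-k}$, these times have total weight at least $1/16$.

Let $\chi$ be the indicator function of $[-R,R]$, and choose $\kappa\in\,]0,1]$ such that $\delta_1,\delta_2\ge\kappa\chi$. With $h=n_{l,0}^\eps$, the integrand is at least $\kappa^2G_\alpha\chi G_\beta\chi G_\gamma h$, where $\alpha,\beta,\gamma\ge0$ and
\[
\sigma:=\alpha+\beta+\gamma\in[\sigma_0,d_2t],\qquad \sigma_0:=d_2(t-\eps/2)\ge d_2t/2 .
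\]
By the upper bound in \eqref{eq:heat},
\[
G_\sigma h-G_\alpha\chi G_\beta\chi G_\gamma h
=G_\alpha(1-\chi)G_{\beta+\gamma}h+G_\alpha\chi G_\beta(1-\chi)G_\gamma h
\le2e^{(C(1+d_2T)-bR)/\eps}.
\]
By the lower bound in \eqref{eq:heat}, we can fix $R=R(T)$ so that this is at most $\frac12G_\sigma h(x)$ for $|x|\le T$. Finally, $G_\sigma h\ge2^{-1/2}G_{\sigma_0}h$ by \eqref{eq:mono}. We conclude by summing over $l$.
\end{proof}

\begin{proof}[Proof of point 1 of Theorem \ref{thm:lin}]
The bound $v_i^\eps\le C(1+t)-b|x|$ follows from Lemma \ref{lem:heat} and \eqref{eq:heat}. Next, we show that $W^\eps(x,\sigma)=\eps\ln G_\sigma f(x)$ has a locally uniform limit $W$ along a subsequence.

Under \eqref{H5}, we extract so that $\max_lu_{l,0}^\eps$, and hence $\eps\ln f$, converges locally uniformly to some $g$. We apply Laplace's principle to
\[
G_\sigma f(x)=(4\pi\eps)^{-1/2}\int e^{-z^2/(4\eps)}f(x+\sqrt\sigma z)\,dz
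\]
along any convergent sequence $(x_\eps,\sigma_\eps)$. This shows that $W^\eps\to W:=\max_z[g(x+\sqrt\sigma z)-z^2/4]$, locally uniformly on $\R\times[0,+\infty[$.

Without \eqref{H5}, we write
\[
W^\eps+\frac{x^2}{4\sigma}+\frac\eps2\ln(4\pi\eps\sigma)=\eps\ln\int\exp\Big(\frac{2xy-y^2}{4\eps\sigma}\Big)f(y)\,dy .
\]
By H\"older's inequality, this is a convex function of $(x/\sigma,1/\sigma)$. By \eqref{eq:heat}, it is locally bounded uniformly in $\eps$. Thus a subsequence of $W^\eps$ converges locally uniformly on $\R\times\,]0,+\infty[$.

In both cases, $W$ is continuous, and it is non-decreasing in $\sigma$ by \eqref{eq:mono}. We set $w(x,t)=W(x,d_2t)$. Let $(x_\eps,t_\eps)\to(x,t)$ with $t_\eps\ge\eps$, where $t=0$ is allowed under \eqref{H5}. Since either \eqref{H5} holds or $d_1>0$, the intervals $[d_1t_\eps,d_2t_\eps]$ stay in a compact set of values of $\sigma$ on which $W^\eps$ converges. Lemma \ref{lem:heat} then gives
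\[
w(x,t)\le\liminf v_i^\eps(x_\eps,t_\eps)\le\limsup v_i^\eps(x_\eps,t_\eps)\le w(x,t)+Bt .
\]
This proves \eqref{eq:sandwich}. Taking $t_\eps=\eps$ gives the last assertion.
\end{proof}

We make no further extraction until the last step of Section \ref{sec:4}.

\subsection{Convergence of $v_i^\eps$}

We truncate $\uv$ from below, in order to avoid any difficulty at $|x|=+\infty$.

\begin{lemma}\label{lem:visc}
In $\Omega$, the function $\ov$ is a viscosity subsolution of \eqref{eq:v}, and $z_k=\max(\uv,Bt-k)$ is a viscosity supersolution for every $k>0$.
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth, and let $\ov-\varphi$ have a strict local maximum at $(x_0,t_0)$. Set $p=\partial_x\varphi(x_0,t_0)$. Let $(\psi_1,\psi_2)$ be a positive eigenvector of the constant matrix $p^2\bD+\bA(x_0)$, so that
\[
d_ip^2+r_i(x_0)+\delta_i(x_0)\,\psi_j/\psi_i=H(x_0,p).
\]
Along a subsequence, $\max_l(v_l^\eps-\eps\ln\psi_l)-\varphi$ has local maxima at points tending to $(x_0,t_0)$, attained by a fixed index $i$. At these points $m_j^\eps/m_i^\eps\le\psi_j/\psi_i$, and $v_i^\eps-\varphi$ has a local maximum. By \eqref{eq:m},
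\[
\partial_tv_i^\eps=\eps d_i\partial_{xx}v_i^\eps+d_i(\partial_xv_i^\eps)^2+r_i+\delta_i\,m_j^\eps/m_i^\eps .
\]
Hence $\partial_t\varphi\le\eps d_i\partial_{xx}\varphi+d_i(\partial_x\varphi)^2+r_i+\delta_i\psi_j/\psi_i$ at these points, also when $d_i=0$. In the limit, $\partial_t\varphi(x_0,t_0)\le H(x_0,p)$.

Since $r_i+\delta_i\le B$, the functions $\tilde m_i^\eps=m_i^\eps+e^{(Bt-k)/\eps}$ satisfy the equation in \eqref{eq:m} with ``$\ge$''. The lower semi-relaxed limit of $\min_i\eps\ln\tilde m_i^\eps$ is $z_k$. The same argument, with minima in place of maxima, shows that $z_k$ is a supersolution.
\end{proof}

\begin{proof}[Proof of point 2 of Theorem \ref{thm:lin}]
We prove that $\ov\le z_k$ by the usual doubling of variables. If this fails, there are $T,\gamma>0$ such that the upper semicontinuous function $\Phi=\ov-z_k-\gamma/(T-t)$ has a positive supremum on $\R\times\,]0,T[$. By point 1,
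\[
\ov-z_k\le Bt\qquad\text{and}\qquad \ov-z_k\le C(1+t)-b|x|+k .
\]
Therefore the supremum is attained, and all the maximum points lie in the interior of a compact rectangle $Q\subset\R\times\,]0,T[$. Let $(x,t,y,s)$ maximise
\[
\ov(x,t)-z_k(y,s)-\frac\gamma{T-t}-\frac{(x-y)^2+(t-s)^2}{\eta}
\]
over $Q\times Q$. As $\eta\to0$ along a subsequence, $(x,t)$ and $(y,s)$ tend to the same maximum point of $\Phi$, so they are interior to $Q$. With $p=2(x-y)/\eta$, Lemma \ref{lem:visc} gives
\[
\frac\gamma{(T-t)^2}+\frac{2(t-s)}\eta\le H(x,p),\qquad \frac{2(t-s)}\eta\ge H(y,p).
\]
By \eqref{eq:H}, we obtain $\gamma/T^2\le\|\bS(x)-\bS(y)\|\to0$, a contradiction.

Letting $k\to+\infty$, we get $\ov=\uv=:v$, and the convergence follows. The function $v$ is a subsolution. It is also a supersolution, since it coincides with $z_k$ on any given compact subset of $\Omega$ when $k$ is large.
\end{proof}

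\subsection{Convexity of the maximum}

\begin{proof}[Proof of point 3 of Theorem \ref{thm:lin}]
Since $c_N\le N_\eps\le C_N$, points 1 and 2 and Laplace's principle give, for $t>0$,
\[
\Lambda_\eps(t)=\eps\ln\int_0^{+\infty}(m_1^\eps+m_2^\eps)\,dx-\eps\ln N_\eps(t)\longrightarrow\max_xv(x,t)=:\Lambda(t).
\]
The functions $\Lambda_\eps$ vanish at $0$ and have slopes in $[c_N,C_N]$. Hence the convergence is locally uniform on $\R_+$, and $\Lambda$ has the same two properties.

By \eqref{eq:H}, we have $\partial_tv\ge\lambda(x)$ in the viscosity sense. This integrates to
\begin{equation}\label{eq:growth}
v(x,\tau)\ge v(x,t)+(\tau-t)\lambda(x)\qquad\text{for }0<t<\tau .
\end{equation}
Indeed, suppose that $v(x,\tau)-\beta\tau<v(x,t)-\beta t$ for some $\beta<\lambda(x)$. Let $(y,s)$ minimise
\[
v(y,s)-\beta s+\eta^{-1}\big[(y-x)^2+(s-\tau)_+^2\big]\quad\text{over }[x-1,x+1]\times[t,\tau+1].
\]
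As $\eta\to0$, these points accumulate only on $\{x\}\times\,]t,\tau]$, so they are interior. The supersolution property gives $\beta\ge\lambda(y)\to\lambda(x)$, which is absurd.

Now let $\Lambda$ be differentiable at $t>0$, and let $v(x,t)=\Lambda(t)$. For all $y$,
\[
v(y,s)\le\Lambda(s)=v(x,t)+\Lambda'(t)(s-t)+o(|s-t|),
\]
so the subsolution property gives $\Lambda'(t)\le H(x,0)=\lambda(x)$. Together with \eqref{eq:growth}, this yields
\begin{equation}\label{eq:key}
\Lambda'(t)\le\lambda(x)\le\frac{\Lambda(\tau)-\Lambda(t)}{\tau-t}=:S_\tau(t)\qquad\text{for all }\tau>t .
\end{equation}
Letting $\tau\downarrow t$, we find $\lambda(x)=\Lambda'(t)$. Moreover, $S_\tau$ is locally Lipschitz on $]0,\tau[$, and \eqref{eq:key} shows that $S_\tau'=(S_\tau-\Lambda')/(\tau-t)\ge0$ almost everywhere. Thus the slope of a chord of $\Lambda$ is a non-decreasing function of its left endpoint, which means that $\Lambda$ is convex.
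\end{proof}

\section{The convergence result}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u=v-\Lambda$, and let $N$ be the right derivative of $\Lambda$. By Theorem \ref{thm:lin}, $N$ is non-decreasing, and $c_N\le N\le C_N$. We proceed in four steps.

\medskip
\noindent\textbf{$\bullet$ Convergence of $u_i^\eps$.} By Theorem \ref{thm:lin}, $u_i^\eps=v_i^\eps-\Lambda_\eps$ converges to $u$ locally uniformly in $\Omega$, and $\max_xu(x,t)=0$ for $t>0$. Since $u_i^\eps\le C(1+t)-b|x|$, it follows that for every $\eta>0$,
\begin{equation}\label{eq:conc}
\int_{\{u(\cdot,t)\le-\eta\}}(n_1^\eps+n_2^\eps)(x,t)\,dx\longrightarrow0\qquad\text{locally uniformly in }t>0 .
\end{equation}
Under \eqref{H5}, the inequalities $w\le v\le w+Bt$ show that $u$ extends continuously to $t=0$, with $u(\cdot,0)=w(\cdot,0)$. Since $\Lambda_\eps(\eps)\to0$, point 1 of Theorem \ref{thm:lin} gives
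\[
u(x,0)=\lim u_i^\eps(x,\eps)=\lim\max_lu_{l,0}^\eps(x).
\]

\medskip
\noindent\textbf{$\bullet$ The function $u$ solves \eqref{eq:HJ}.} Let $u-\varphi$ have a strict local maximum at $(x_0,t_0)\in\Omega$, and let $\Lambda^k$ be mollifications of $\Lambda$. Then $v-\Lambda^k-\varphi$ has local maxima at points $(x_k,t_k)\to(x_0,t_0)$, where $\partial_t\varphi+(\Lambda^k)'\le H(x_k,\partial_x\varphi)$. Since $\liminf(\Lambda^k)'(t_k)\ge N(t_0^-)$, we obtain $\partial_t\varphi\le H(x_0,\partial_x\varphi)-N(t_0^-)$ at $(x_0,t_0)$. Minima are treated in the same way, with $N(t_0^+)$. The equation therefore holds in all of $\Omega$.

Now let $u-\varphi$ have a local maximum at $(0,t_0)$ relative to $\{x\ge0\}$. If $-\partial_x\varphi(0,t_0)\le0$, the boundary inequality is satisfied. Otherwise, $\varphi(-x,t)\ge\varphi(x,t)$ for small $x\ge0$ and $t$ near $t_0$. As $u$ is even, the maximum is then a local maximum in $\Omega$, and the subsolution inequality for the equation holds. The case of a minimum is symmetric. This is the Neumann condition in the viscosity sense.

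\medskip
\noindent\textbf{$\bullet$ Convergence of $N_\eps$.} Fix a continuity point $t>0$ of $N$, and set $\ell=N(t)$. By point 3 of Theorem \ref{thm:lin}, $\lambda=\ell$ on the compact set $K=\{x\in\R:u(x,t)=0\}$. We pass to the fast time $s$, and consider the measures on $\R$
\[
\bnu_\eps(s)=\tfrac12\,\bn^\eps(x,t+\eps s)\,dx,
\]
whose two components have total mass $\rho_\eps(s)=N_\eps(t+\eps s)$. For $\xi\in C_c^\infty(\R)$,
\[
\frac d{ds}\int\xi\,d\bnu_\eps=\int\xi\,(\bA-\rho_\eps)\,d\bnu_\eps+\eps^2\bD\int\xi''\,d\bnu_\eps .
\]
The right-hand side is bounded, and by \eqref{eq:conc} the mass outside any neighbourhood of $K$ tends to $0$. By Ascoli's theorem, any subsequence has a further subsequence along which $\bnu_\eps(s)$ converges narrowly for every $s\in\R$. The limit $\bnu(s)$ is non-negative, is supported in $K$, has total mass $\rho(s)=\lim\rho_\eps(s)\in[c_N,C_N]$, and solves $\bnu'=(\bA-\rho)\bnu$. This is a linear differential equation with bounded coefficients in the space of measures on $K$, so
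\[
\bnu(s)=e^{-\int_0^s\rho}\,e^{s\bA}\,\bnu(0)\qquad\text{for all }s\in\R .
\]

Let $\lambda_-(x)<\lambda(x)$ be the other eigenvalue of $\bA(x)$, and let $\bP(x)$ be the associated spectral projection. Both are continuous in $x$. Since $\bnu(s)\ge0$,
\[
0\le e^{-s\lambda_-}e^{s\bA}\bnu(0)=e^{s(\lambda-\lambda_-)}(\mathbf I-\bP)\bnu(0)+\bP\bnu(0).
\]
Letting $s\to-\infty$ gives $\bP\bnu(0)\ge0$. But the eigenvector associated with $\lambda_-$ has components of strictly opposite signs, so $\bP\bnu(0)=0$. Hence $\bA\bnu(s)=\ell\,\bnu(s)$ for all $s$, and
\[
\rho'=(\ell-\rho)\rho\qquad\text{on }\R .
\]
Thus $1/\rho-1/\ell$ is a multiple of $e^{-\ell s}$. It is bounded on $\R$, so it vanishes, and $\rho(0)=\ell$. As this value does not depend on the subsequence, $N_\eps(t)\to N(t)$. Convergence in $L^q_{\rm loc}$ follows by dominated convergence.

Under \eqref{H5}, the only extraction made so far is the one that makes $\max_lu_{l,0}^\eps$ converge. This proves the statement on convergence without extraction.

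\medskip
\noindent\textbf{$\bullet$ Convergence of $n_i^\eps$ in the sense of measures.} The measures $n_i^\eps(\cdot,t)$ have mass at most $C_N$. They are tight, locally uniformly in $t\ge0$, because $u_i^\eps\le C(1+t)-b|x|$. Along a last subsequence, $n_i^\eps\,dx\,dt$ therefore converges narrowly on every strip $\R_+\times[0,T]$. The time marginal of the limit has a density bounded by $C_N$, so the limit has the form $n_i(dx,t)\,dt$. By \eqref{eq:conc}, it gives no mass to $\{u<0\}$. For the same reason, for each $t>0$, no limit point of $n_i^\eps(\cdot,t)$ gives mass to $\{u(\cdot,t)<0\}$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:5}

The pointwise estimate on $n_1^\eps/n_2^\eps$ stated in \cite{LR} is neither used nor obtained here. Its counterpart for measures comes out of the proof: at each continuity point $t>0$ of $N$, every limit point of $\bn^\eps(\cdot,t)$ has total mass $N(t)$ and satisfies $n_1=\frac{\delta_1}{\lambda-r_1}\,n_2$. In particular, neither population vanishes in the limit.

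The argument relies on two features of \eqref{eq:n}. The competition is the same additive term in both equations, which makes the reduction to \eqref{eq:m} possible. The coefficients do not depend on time, which is used in \eqref{eq:growth}. General growth rates $R_i(x,N)$ and fluctuating environments would need further ideas.

\appendix

\section{Existence and bounds on the total mass}\label{app:A}

We prove Proposition \ref{prop:ex}. In $L^1$ and in $L^\infty$, the terms of order $k$ in \eqref{eq:series} have total norm at most $\|f\|(Bt/\eps)^k/k!$. The series thus converges to the unique mild solution $\bm^\eps$ of \eqref{eq:m}, which is even, positive and continuous.

If $d_i>0$, then $m_i^\eps$ solves a heat equation with a bounded source and locally Lipschitz data, so it is locally H\"older continuous. If $d_1=0$, then $m_1^\eps$ inherits this property from the formula
\[
m_1^\eps(t)=e^{r_1t/\eps}n_{1,0}^\eps+\frac{\delta_1}\eps\int_0^te^{r_1(t-s)/\eps}m_2^\eps(s)\,ds .
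\]
By interior Schauder estimates, the solution is classical for $t>0$. Evenness gives the Neumann condition.

Let $M(t)=\int_0^{+\infty}(m_1^\eps+m_2^\eps)\,dx$ and $E(t)=1+\eps^{-1}\int_0^tM$. The function $\bn^\eps=\bm^\eps/E$ has mass $N_\eps=M/E=\eps E'/E$, so it solves \eqref{eq:n}. Conversely, any solution of \eqref{eq:n} yields a solution of \eqref{eq:m} with $e^{\Lambda_\eps/\eps}=E$, which gives uniqueness. Finally,
\[
\eps M'=\int_0^{+\infty}\big[(r_1+\delta_2)m_1^\eps+(r_2+\delta_1)m_2^\eps\big]dx,
\]
so $c_NE'\le M'\le C_NE'$ by \eqref{H3}. Integrating and using \eqref{H4}, we get $c_NE\le M\le C_NE$. \qed

\section{The hypothesis on the initial data}\label{app:B}

We show that a uniform Lipschitz bound on $n_{i,0}^\eps$ cannot replace \eqref{H5}. Take $r_i=0$, $\delta_i=1$, $d_2=1$, $c_N=1/2$, $C_N=2$ and $x_\eps=5+\eps^{1/4}$. For $x\ge0$, let
\[
n_{2,0}^\eps(x)=(1-x)_++e^{-(1+x)/\eps},\qquad n_{1,0}^\eps(x)=n_{2,0}^\eps(x)+\big(e^{-1/\eps}-|x-x_\eps|\big)_+ .
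\]
These data are $3$-Lipschitz, and for small $\eps$ they satisfy all the hypotheses printed in \cite{LR}. The spike at $x_\eps$ has height $e^{-1/\eps}$ and mass $e^{-2/\eps}$.

\medskip
\noindent\textbf{If $d_1=0$, the uniform convergence fails.} We have $m_1^\eps(x_\eps,t)\ge e^{-1/\eps}$ for all $t$. The part of $\bm^\eps$ generated by the spike has mass $e^{(t-2)/\eps}$ on $\R_+$. By the maximum principle, the components of the remaining part are at most $2e^{(1-x+2t)/\eps}$. Hence
\[
v_1^\eps(x_\eps,\tfrac12)\ge-1\qquad\text{and}\qquad\int_4^6e^{v_1^\eps(x,1/2)/\eps}\,dx\le5e^{-3/(2\eps)} .
\]
No subsequence of $v_1^\eps(\cdot,\frac12)$ can then converge uniformly on $[4,6]$. The same is true of $u_1^\eps(\cdot,\frac12)$, which differs from it by a bounded constant.

\medskip
\noindent\textbf{If $d_1=1$, the initial condition fails.} Here $m_1^\eps+m_2^\eps=e^{t/\eps}G_tf$. For fixed $t>0$, the spike gives $v(5,t)\ge-2$, so $\liminf_{t\to0}u(5,t)\ge-2$. At time $t=\eps$, the heat kernel has width $\eps$, while the compactly supported parts of $f$ lie at distance at least $\eps^{1/4}/2$ from the point $5$. Only the term $e^{-(1+|x|)/\eps}$ contributes, and $\limsup u_i^\eps(5,\eps)\le-6$.

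\end{document}
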